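\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{setup}[theorem]{Setup}
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\gr}{\mathrm{gr}}
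\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\sHom}{\mathcal{H}\mathrm{om}}

\begin{document}
\title{The Lefschetz theorem for crystalline representations of arbitrary rank and weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth projective scheme of relative dimension at least $2$ over the integers of a $p$-adic field. We prove that a $p$-adic local system on its generic fiber is crystalline as soon as it is crystalline on one smooth relative ample divisor. Nothing is assumed about the prime, the ramification, the rank, the Hodge--Tate weights or the residual representation. We also prove the integral logarithmic version, and so answer two questions of Krishnamoorthy--Yang--Zuo in full. The analog for all morphisms that are surjective on fundamental groups is false when the ramification index is at least $p-1$, and for surjective morphisms this bound is sharp.
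\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Over the complex numbers, variations of Hodge structure can be recognized after pullback.

\begin{theorem}[{\cite[Corollary 4.3]{Sim92}}]\label{thm:simpson}
Let $f\colon Y\to X$ be a morphism of smooth connected complex projective varieties which is surjective on fundamental groups. A complex local system on $X$ underlies a polarized variation of Hodge structure whenever its pullback to $Y$ does.
\end{theorem}

The main example is the inclusion of an ample divisor. Krishnamoorthy--Yang--Zuo \cite{KYZ} proposed an arithmetic version of this case, with crystalline local systems in place of variations of Hodge structure. We work in the following setting, which contains theirs.

\begin{setup}\label{setup:proj}
Let $K/\QQ_p$ be a finite extension with residue field $k$ and ramification index $e$. Let $X/\cO_K$ be smooth and projective of relative dimension $d\geq 2$, with geometrically connected fibers. Let $D\subset X$ be an ample divisor, smooth over $\cO_K$.
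\end{setup}

\begin{question}[{\cite[Question 1.3]{KYZ}}]\label{ques}
Let $\LL$ be a $p$-adic local system on $X_K$ whose restriction to $D_K$ is crystalline. Must $\LL$ be crystalline?
\end{question}

In \cite{KYZ} the prime $p$ is odd, $e=1$, and ``crystalline'' means attached to a Fontaine--Faltings module, so that the weights lie in an interval of length $p-2$. Theorem 1.4 of that paper gives a positive answer if the rank $N$ satisfies $N^2<p-\dim X$ and $\LL|_{D_K}$ is geometrically absolutely residually irreducible.

Several general criteria for crystallinity have appeared since. Du--Liu--Moon--Shimizu \cite{DLMS} test semistability at the generic point of the special fiber. Guo--Yang \cite{GY24} test crystallinity at classical points, for instance at all points specializing into a Zariski dense subset of $X_k$. Diao--Yao \cite[Theorem 1.1]{DY25} show that one point suffices if the local system is already known to be semistable. The monodromy theorems of \cite{Shi22,DMY26,Du26} give semistability after passing to a cover. These results do not decide Question \ref{ques}, where all the information is concentrated on a divisor.

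From now on, \emph{crystalline} means associated to an $F$-isocrystal in the sense of Faltings, with no bound on the weights. Our first result answers the question in this generality.

\begin{theorem}\label{thm:proj}
In Setup \ref{setup:proj}, let $\LL$ be a $\ZZ_p$-local system on $X_K$. If $\LL|_{D_K}$ is crystalline (resp.\ semistable), then $\LL$ is crystalline (resp.\ semistable).
\end{theorem}

The integral and logarithmic form of the question \cite[Question 1.7]{KYZ} has a positive answer too. Let $\DD^{\log}$ be the functor of Faltings \cite{Fal89} and Liu--Yang--Zuo \cite{LYZ25} from logarithmic Fontaine--Faltings modules to local systems. We normalize the weights of such modules to lie in $[0,p-2]$.

\begin{theorem}\label{thm:log}
In Setup \ref{setup:proj}, suppose that $p>2$ and $e=1$. Let $S\subset X$ be a relative strict normal crossings divisor, possibly empty, which meets $D$ transversely. Let $\LL$ be a $\ZZ_p$-local system on $X_K-S_K$. Suppose that its restriction to $D_K-S_K$ is $\DD^{\log}(M_D)$ for a logarithmic Fontaine--Faltings module $M_D$ on $(D,D\cap S)$. Then $M_D$ extends to a logarithmic Fontaine--Faltings module $M$ on $(X,S)$ with $\LL\cong\DD^{\log}(M)$.
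\end{theorem}

\begin{remark}
Since $\DD^{\log}$ is fully faithful, the theorem also covers coefficients in an unramified extension of $\ZZ_p$. It therefore removes all four hypotheses of \cite[Theorem 1.8]{KYZ}: the bound on the rank, residual irreducibility, the ampleness of $\cO_X(D-S)$, and the compatibility \cite[Conjecture B.10]{KYZ}. The third of these is described there as not removable; it is used by the vanishing theorem in that proof, but the conclusion holds without it. The fourth is verified in Proposition \ref{prop:compat}.
\end{remark}

Both theorems come from a statement about morphisms. By a \emph{pair} $(X,S)$ we mean a smooth projective $\cO_K$-scheme with geometrically connected fibers and a relative strict normal crossings divisor. A \emph{morphism of pairs} $f\colon (Y,T)\to (X,S)$ is an $\cO_K$-morphism with $f^{-1}(S)\subset T$ as sets. A local system on $X_K-S_K$ is \emph{crystalline (resp.\ semistable) away from $S$} if it is so on the generic fiber of the $p$-adic completion of $X-S$.

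\begin{definition}\label{def:positive}
The \emph{conormal sheaf} of a morphism of pairs $f$ is
\[\cC=\ker\bigl(f^*\Omega^1_{X_k}(\log S_k)\to\Omega^1_{Y_k}(\log T_k)\bigr).\]
Let $\cC^{[n]}$ be the sheaf of sections of $\Sym^nf^*\Omega^1_{X_k}(\log S_k)$ which lie generically in $\Sym^n\cC$. We call $f$ \emph{positive} if, for every line bundle $A$ on $Y_k$, we have $H^0(Y_k,\cC^{[n]}\otimes A)=0$ for $n\gg0$.
\end{definition}

The inclusion of a smooth ample divisor is positive. So is that of a smooth complete intersection curve, or of any smooth subscheme of positive relative dimension with ample normal bundle, provided it meets $S$ transversely (Lemma \ref{lem:ample}).

\begin{theorem}\label{thm:main}
Let $f\colon(Y,T)\to(X,S)$ be a positive morphism of pairs and let $\LL$ be a $\ZZ_p$-local system on $X_K-S_K$. Then $\LL$ is crystalline (resp.\ semistable) away from $S$ if and only if $f^*\LL$ is crystalline (resp.\ semistable) away from $T$.
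\end{theorem}

One would like to replace positivity by the hypothesis of Theorem \ref{thm:simpson}. In general this is impossible.

\begin{theorem}\label{thm:sharp}\hfill
\begin{enumerate}
\item If $e\geq p-1$, there are a surjective morphism $f\colon B\to A$ of abelian schemes over $\cO_K$ and a local system $\LL$ on $A_K$ with the following properties: $f_K$ is surjective on geometric and arithmetic fundamental groups, $f^*\LL$ is crystalline, and $\LL$ is not semistable over any finite extension of $K$.
\item If $e<p-1$, the conclusion of Theorem \ref{thm:main} holds for every surjective morphism of pairs.
\end{enumerate}
\end{theorem}

We leave one case open: for $e<p-1$, we do not know whether surjectivity on fundamental groups suffices when $f$ is neither positive nor surjective.

As an application, we obtain the extension of Frobenius structures in \cite[Corollary 1.16]{KYZ}, up to isogeny, at every prime of good reduction and with no irreducibility hypothesis.

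\begin{corollary}\label{cor:app}
In Setup \ref{setup:proj}, suppose that $d\geq3$.
\begin{enumerate}
\item Restriction is an equivalence between crystalline $\ZZ_p$-local systems on $X_K$ and on $D_K$. If $p>2$ and $e=1$, the same holds for torsion-free Fontaine--Faltings modules.
\item For a smooth projective morphism $g\colon P\to D$, the relative crystalline cohomology of $g$ in each degree, with its Hodge filtration, extends to a filtered $F$-isocrystal on $X$.
\end{enumerate}
\end{corollary}

The proofs use neither stability of Higgs bundles nor Kodaira-type vanishing, which are the sources of the hypotheses in \cite{KYZ}. They run as follows.
\begin{enumerate}
\item[\textbf{Step 1}] In Section \ref{sec:prelim} we recall that $\LL$ is de Rham, and so has a logarithmic connection $V$. In Section \ref{sec:conv} we recall that convergence of $V$ can be tested on one residue polydisc.
\item[\textbf{Step 2}] In Section \ref{sec:lef} we prove that $V$ is convergent if $f^*V$ is. This is the main new point. The first Taylor coefficient that is too large would give a nonzero section of a twist of $\cC^{[n]}$, and positivity excludes this.
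\item[\textbf{Step 3}] In Section \ref{sec:crit} we show that a local system with convergent connection is crystalline if one rational stalk is. This proves Theorems \ref{thm:main} and \ref{thm:proj}.
\item[\textbf{Step 4}] In Section \ref{sec:log} we extend the resulting Fontaine--Faltings module across the boundary. Frobenius carries local freeness from $D$ to a neighborhood of $D$, and a length computation deals with the finitely many remaining points.
\end{enumerate}
Theorem \ref{thm:sharp} is proved in Section \ref{sec:sharp}, and Corollary \ref{cor:app} in Section \ref{sec:app}.

\section{Notation}

\begin{itemize}
\item $\pi$ is a uniformizer of $K$, and $|p|=1/p$.
\item For a pair $(X,S)$:
\begin{itemize}
\item $X^\circ=X-S$, and $\cU_X$ is the $p$-adic completion of $X^\circ$, with rigid generic fiber $\cU_{X,K}$;
\item $\Theta_X$ is the dual of $\Omega^1_{X/\cO_K}(\log S)$;
\item $\eta$ is the generic point of $X_k$, and the \emph{Gauss norm} on $K(X)$ is the absolute value with valuation ring $\cO_{X,\eta}$.
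\end{itemize}
\item Local systems are lisse sheaves of finite free $\ZZ_p$-modules. Connections are integrable.
\item A vector bundle $V$ on $X_K$ is also viewed as a quasi-coherent sheaf on $X$. A \emph{lattice} in $V$ is a coherent $\cO_X$-submodule $E$ with $E[1/p]=V$. Given an $\cO_{X,\eta}$-lattice in $V_\eta$, the sections of $V$ with germ in it form a reflexive lattice in $V$, whose reduction is torsion-free on $X_k$.
\end{itemize}

\section{De Rham and semistable local systems}\label{sec:prelim}

We collect the results from $p$-adic Hodge theory that we use.

\begin{theorem}[Liu--Zhu \cite{LZ17}, Diao--Lan--Liu--Zhu {\cite[Theorems 1.1 and 3.2.7]{DLLZ}}]\label{thm:dR}
Let $(X,S)$ be a pair and $\LL$ a local system on $X_K^\circ$ which is de Rham at one closed point. Then $\LL$ is de Rham. The filtered connection $D_{\dR}(\LL)$ commutes with pullback and with tensor operations. It extends to a vector bundle $D_{\dR,\log}(\LL)$ on $X_K$, with a filtration by subbundles and a logarithmic connection whose residues have eigenvalues in $\QQ\cap[0,1)$. The comparison isomorphism induces
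\begin{equation}\label{eq:H0}
H^0(X^\circ_{\overline K},\LL)\otimes_{\ZZ_p}B_{\dR}=H^0_{\dR}(X_K^\circ,D_{\dR,\log}(\LL))\otimes_KB_{\dR}.
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:st}
Let $\cZ$ be a smooth connected $p$-adic formal scheme over $\cO_K$, and $\LL$ a local system on $\cZ_K$. Let $L$ be the fraction field of the completed local ring of $\cZ$ at its generic point.
\begin{enumerate}
\item \textup{(\cite{Mor14,Ohk13})} If $\LL$ is de Rham, its restriction to $\Gal(\overline L/L_1)$ is semistable for some finite extension $L_1/L$.
\item \textup{(\cite{DLMS})} $\LL$ is semistable if and only if its restriction to $\Gal(\overline L/L)$ is. In particular, semistability can be checked on any nonempty open subset of $\cZ$.
\item \textup{(\cite[Theorem 1.1]{GY24})} $\LL$ is crystalline (resp.\ semistable) if and only if it is so at every classical point.
\item \textup{(\cite[Theorem 1.10]{GY24})} To a semistable $\LL$ is functorially attached an $F$-isocrystal $\cE(\LL)$ on $\cZ_k$, with a nilpotent endomorphism $\mathsf N$ of the underlying isocrystal. Its realization on $\cZ_K$ is $D_{\dR}(\LL)$, and $\LL$ is crystalline if and only if $\mathsf N=0$. For $\cZ=\mathrm{Spf}\,\cO_K$ it is $D_{\mathrm{st}}(\LL)$. These data commute with pullback, transitively, along morphisms $\cZ'\to\cZ$ with $\cZ'$ smooth over the integers of a finite extension of $K$.
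\end{enumerate}
\end{theorem}

By (3), an unramified extension of $K$ does not affect crystallinity or semistability. We may therefore always assume that our smooth schemes have $\cO_K$-points. Recall also that an $F$-isocrystal on a smooth connected variety is convergent. Its realization is trivial on each residue polydisc, the horizontal sections there compute its fiber, and an endomorphism is determined by its value on one fiber.

\section{Convergent connections, after Dwork and Robba}\label{sec:conv}

Let $(X,S)$ be a pair. Take local \'etale coordinates $t_1,\dots,t_d$ with $S=\{t_1\cdots t_r=0\}$; on $X^\circ$ we take $r=0$. Put $\partial_i=\partial/\partial t_i$ and
\[\partial^{[m]}=t_1^{m_1}\cdots t_r^{m_r}\,\frac{\partial_1^{m_1}\cdots\partial_d^{m_d}}{m_1!\cdots m_d!}\qquad(m\in\mathbb N^d).\]
Let $\cD_X^n$ be the $\cO_X$-module with local basis $\{\partial^{[m]}\}_{|m|\leq n}$. It consists of Grothendieck's differential operators of order $\leq n$ on $X/\cO_K$ which are logarithmic on $X_K$, so it does not depend on the coordinates. We have $\cD^j_X\cD^n_X\subset\cD^{j+n}_X$, and the associated graded ring is the divided power algebra $\bigoplus_n\Gamma^n\Theta_X$, where $\Gamma^n\Theta_X$ is dual to $\Sym^n\Omega^1_X(\log S)$.

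Let $V$ be a vector bundle of rank $N$ on $X_K$ with a logarithmic connection. The sheaves $\cD^n_X$ act on $V$. A basis of $V_\eta$ over $K(X)$ and the Gauss norm give a norm on $V_\eta$.

\begin{definition}
$V$ is \emph{convergent} if for every $0<c<1$ there is a constant $C$ such that $c^n|Pv|\leq C|v|$ for all $n\geq 0$, $P\in\cD^n_{X,\eta}$ and $v\in V_\eta$.
\end{definition}

This depends neither on the basis nor on a finite extension of $K$.

\begin{proposition}\label{prop:DR}
Let $x\in X^\circ(\cO_K)$, with reduction $\bar x$, and choose coordinates centered at $x$. The following are equivalent.
\begin{enumerate}
\item $V$ is convergent.
\item For each $v\in V_{\bar x}$ and $0<c<1$, the numbers $c^{|m|}\,|(\partial^{[m]}v)(x)|$ are bounded.
\item $V$ has a basis of horizontal sections on the residue polydisc $B$ of $x$.
\end{enumerate}
\end{proposition}

\begin{proof}
The value at $x$ of an element of $\cO_{X,\bar x}[1/p]$ is bounded by its Gauss norm. Pairing with generators of $V^\vee_{\bar x}$, we see that (1) implies (2). Condition (2) says that $v\mapsto\sum_m(\partial^{[m]}v)(x)\,t^m$ defines a map $V|_B\to V(x)\otimes\cO_B$. This map is horizontal and bijective at $x$, hence an isomorphism. So (2) implies (3).

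That (3) implies (1) follows from the estimate of Dwork--Robba \cite{DR80}, whose proof we recall. For $0<\rho<1$ let $F_\rho$ be the completion of $K(t_1,\dots,t_d)$ for the Gauss norm of polyradius $\rho$, and let $\partial$ be one of the $\partial_i$. Then $|\partial^ja/j!|_\rho\leq\rho^{-j}|a|_\rho$ for $a\in F_\rho$. We claim that for $u\in F_\rho^N$ and $j\geq1$ we can write
\begin{equation}\label{eq:DR}
\frac{\partial^ju}{j!}=\sum_{l<N}g_l\,\partial^lu,\qquad g_l\in F_\rho,\quad|g_l|_\rho\leq j^{N-1}\rho^{l-j}.
\end{equation}
This is clear for $N=1$. By the Leibniz rule, its validity for all $j$ is unchanged when $u$ is multiplied by an element of $F_\rho^\times$. So we may assume that the first coordinate of $u$ is constant. Then $\partial u\in F_\rho^{N-1}$, and the claim follows by induction on $N$ from $\partial^ju/j!=j^{-1}\partial^{j-1}(\partial u)/(j-1)!$ and $|j^{-1}|\leq j$.

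The field $F_\rho$ contains $\cO(B)$, hence $K(X)$. By (3), $V_\eta\otimes F_\rho$ is a trivial differential module. Thus \eqref{eq:DR} holds for every $v\in V_\eta$, and in our fixed basis
\[|\partial^jv/j!|_\rho\leq j^{N-1}\rho^{-j}\max_{l<N}|\partial^lv|_\rho.\]
Since $\cO_{X_k,\bar x}\to k[[t_1,\dots,t_d]]$ is injective, $|a|_\rho$ tends to the Gauss norm of $a\in K(X)$ as $\rho\to1$. Hence $\partial_i^j/j!$ has operator norm $O(j^{N-1})$ on $V_\eta$. The norm of $\partial^{[m]}$ therefore grows at most polynomially in $|m|$, which gives (1).
\end{proof}

In particular, a convergent connection is trivial on every residue polydisc of $\cU_X$. Also, $V$ is convergent if its restriction to $\cU_{X,K}$ is the realization of an $F$-isocrystal.

\section{A Lefschetz theorem for convergent connections}\label{sec:lef}

\begin{lemma}\label{lem:ample}
Let $f\colon(Y,Y\cap S)\to(X,S)$ be a closed immersion of pairs, transverse to $S$. If $\dim Y_k\geq1$ and the normal bundle $\cN$ of $Y_k$ in $X_k$ is ample, then $f$ is positive.
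\end{lemma}

\begin{proof}
By transversality, $\cC^{[n]}=\Sym^n\cN^\vee$. We may work over $\overline k$. Let $C\subset Y_{\overline k}$ be a smooth curve which is a complete intersection of very ample divisors, or $Y_{\overline k}$ itself if it is a curve. An ample bundle on a curve is $p$-ample \cite[Proposition 7.3]{Har66}. So some Frobenius pullback $F^{s*}\cN^\vee|_C$ is a subbundle of a sum of line bundles of degree $-1$.

A nonzero section of $\Sym^n\cN^\vee\otimes A$ vanishes to some finite order $j$ along $C$. It gives a nonzero section of $(\Sym^n\cN^\vee\otimes A)|_C\otimes\Sym^j\cN_{C/Y}^\vee$. The last factor is a sum of line bundles of degree $\leq0$. Pulling back by $F^s$, we get $n\leq p^s\deg(A|_C)$.
\end{proof}

\begin{theorem}\label{thm:conv}
Let $f\colon(Y,T)\to(X,S)$ be a positive morphism of pairs, and $V$ a vector bundle on $X_K$ with a logarithmic connection. If $V_Y=f^*V$ is convergent, then so is $V$.
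\end{theorem}

The proof is an integral variant of the leading term argument from the theory of formal functions along ample subvarieties \cite{SGA2,Har70}.

\begin{proof}
We may assume that there is a point $y\in Y^\circ(\cO_K)$. We check condition (2) of Proposition \ref{prop:DR} at $x=f(y)$. Fix $0<c<1$. After a finite extension of $K$, which preserves the hypotheses, there is $\lambda\in\cO_K$ with $c\leq|\lambda|<1$. Fix a lattice $E\subset V$. It suffices to find a lattice $H\subset V_Y$ such that
\begin{equation}\label{eq:bound}
\lambda^nf^*(Pv)\in H\quad\text{for all local sections $P$ of $\cD^n_X$ and $v$ of $E$,}
\end{equation}
for every $n\geq0$. Indeed, we can then evaluate at $y$.

\emph{Choice of $H$.} Let $\xi$ be the generic point of $Y_k$. Put
\[H_\xi=\{w\in V_{Y,\xi}\ :\ |\lambda^jQw|\leq1\text{ for all $j\geq 0$ and }Q\in\cD^j_{Y,\xi}\}.\]
This is an $\cO_{Y,\xi}$-submodule of the unit ball, and it is a lattice because $V_Y$ is convergent. Let $H\subset V_Y$ be the corresponding reflexive lattice. It is stable under $\lambda^j\cD_Y^j$ for all $j$. The sheaf $\mathcal F=\sHom(f^*E,H/\pi H)$ is torsion-free on $Y_k$, so it embeds in a finite sum of line bundles. By positivity there is an $n_0$ with the following property:
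\begin{quote}
$(*)$\quad For $n>n_0$, a global section of $\Sym^nf^*\Omega^1_{X_k}(\log S_k)\otimes\mathcal F$ whose germ at $\xi$ lies in $\Sym^n\cC_\xi\otimes\mathcal F_\xi$ is zero.
\end{quote}
Replacing $H$ by $\pi^{-a}H$ changes neither its stability nor the isomorphism class of $\mathcal F$, so it does not change $n_0$. As $\cD_X^{n_0}E$ is coherent, we may thus assume that \eqref{eq:bound} holds for $n\leq n_0$.

\emph{The obstruction.} Let $n>n_0$ and assume \eqref{eq:bound} in all orders less than $n$. The class of $\lambda^nf^*(Pv)$ in $V_Y/H$ then depends only on $v$ and the symbol of $P$. It is $\cO_X$-linear in $v$, since the commutator of $P$ with a function lies in $\cD_X^{n-1}$. We obtain an $\cO_Y$-linear map
\[\sigma\colon f^*(\Gamma^n\Theta_X\otimes E)\longrightarrow V_Y/H,\]
and we must show that $\sigma=0$. If not, let $b\geq1$ be minimal such that its image lies in $\pi^{-b}H/H$. Projecting to $\pi^{-b}H/\pi^{1-b}H$ gives a nonzero section
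\[\bar\sigma\in H^0\bigl(Y_k,\Sym^nf^*\Omega^1_{X_k}(\log S_k)\otimes\mathcal F\bigr).\]

\emph{The obstruction is conormal.} Choose coordinates on $Y^\circ$ near $\xi$, and coordinates $t_i$ on $X^\circ$ near $f(\xi)$. Let $\theta$ be a coordinate vector field on $Y$. For a section $u$ of $V$, Taylor's formula gives
\[\sum_{j\geq0}\epsilon^j\frac{\theta^j}{j!}f^*u=\sum_m\delta^mf^*(\partial^{[m]}u),\qquad\delta_i=\sum_{j\geq1}\epsilon^j\frac{\theta^j}{j!}(f^*t_i)\in\epsilon\,\cO_{Y,\xi}[[\epsilon]].\]
Hence
\begin{equation}\label{eq:chain}
\frac{\theta^j}{j!}f^*u=\sum_{|m|\leq j}a_m\,f^*(\partial^{[m]}u),\qquad a_m\in\cO_{Y,\xi},
\end{equation}
where $a_m=\prod_i\theta(f^*t_i)^{m_i}$ for $|m|=j$. In other words, the symbol of the right side is the divided power $df(\theta)^{[j]}\in f^*\Gamma^j\Theta_X$.

Let $1\leq j\leq n$. Take $u=Pv$ with $P\in\cD_X^{n-j}$ and $v\in E$, and multiply \eqref{eq:chain} by $\lambda^n$. The left side is $\lambda^j\theta^j/j!$ applied to $\lambda^{n-j}f^*(Pv)\in H_\xi$, so it lies in $H_\xi$. The terms with $|m|<j$ on the right lie in $H_\xi$ by induction. Therefore $\sigma$ vanishes at $\xi$ on
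\[df(\theta)^{[j]}\cdot f^*\Gamma^{n-j}\Theta_X\otimes f^*E\qquad(1\leq j\leq n).\]
View $\bar\sigma_\xi$ as the $\mathcal F_\xi$-valued homogeneous polynomial $q(w)=\bar\sigma(w^{[n]})$ on $f^*\Theta_X\otimes k(\xi)$. For an indeterminate $s$ we find
\[q(w+s\,df(\theta))=\sum_{j=0}^ns^j\,\bar\sigma\bigl(df(\theta)^{[j]}w^{[n-j]}\bigr)=q(w).\]
So $q$ is a polynomial on the cokernel of $df$, whose dual is $\cC_\xi$. That is, $\bar\sigma_\xi\in\Sym^n\cC_\xi\otimes\mathcal F_\xi$. This contradicts $(*)$ and completes the induction.
\end{proof}

\section{Proof of Theorem \ref{thm:main} -- From convergence to crystallinity}\label{sec:crit}

We use the action of inertia on an $F$-isocrystal, as Guo--Yang do in the proof of their pointwise criterion \cite{GY24}.

Let $\cZ$ and $\cZ'$ be connected formal schemes, smooth over $\cO_K$ and $\cO_{K'}$ respectively, with $K'/K$ finite. We call a finite morphism $g\colon\cZ'\to\cZ$ a \emph{$G$-cover} if its generic fiber is an \'etale Galois cover with group $G$. Let $I\subset G$ be the subgroup acting trivially on the reduced special fiber of $\cZ'$. If $\LL$ is a local system on $\cZ_K$ with $g^*\LL$ semistable, Theorem \ref{thm:st}(4) gives an action
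\[\tau\colon I\longrightarrow\mathrm{Aut}\,\cE(g^*\LL).\]

\begin{lemma}\label{lem:descent}
$\LL$ is semistable if and only if $\tau$ is trivial.
\end{lemma}

\begin{proof}
If $\LL$ is semistable, then $\cE(g^*\LL)$ is the pullback of $\cE(\LL)$, so $\tau$ is trivial. For the converse we may shrink $\cZ$, by Theorem \ref{thm:st}(2). So we may assume that no element of $G-I$ fixes a geometric point of the special fiber of $\cZ'$. Let $y$ be a classical point of $\cZ_K$ and $y'$ a point above it. The inertia subgroup of $\Gal(K(y')/K(y))\subset G$ then lies in $I$. By Theorem \ref{thm:st}(4), it acts on $D_{\mathrm{st}}(\LL_{y'})$ through a fiber of $\tau$, hence trivially. So $\LL_y$ is semistable, and Theorem \ref{thm:st}(3) applies.
\end{proof}

\begin{lemma}\label{lem:cover}
Let $(X,S)$ be a pair, $L$ the completion of $K(X)$ for the Gauss norm, and $L_1/L$ a finite extension. There are a finite Galois extension $K'/K$, a nonempty open $\cZ\subset\cU_X$, and a $G$-cover $\cZ'\to\cZ$ with $\cZ'$ smooth over $\cO_{K'}$, such that the induced Galois extension $L'/L$ contains $L_1$.
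\end{lemma}

\begin{proof}
By Krasner's lemma, $L_1$ lies in a completion of a finite Galois extension $F$ of $K(X)$. We apply Epp's theorem on the elimination of ramification \cite{Epp73}. It gives a finite Galois extension $K'/K$ such that a uniformizer of $K'$ is a uniformizer at every place of $FK'$ above the Gauss norm. The normalization of $X$ in $FK'$ is then smooth over $\cO_{K'}$ at the points above $\eta$. Over a small enough neighborhood of $\eta$ it is smooth, and \'etale on the generic fiber. Take for $\cZ'$ a connected component of its $p$-adic completion.
\end{proof}

The next theorem is a global counterpart of Shimizu's theorem on de Rham local systems with trivial connection \cite{Shi22}.

\begin{theorem}\label{thm:crit}
Let $(X,S)$ be a pair, $x\in X^\circ(\cO_K)$, and $\LL$ a local system on $X_K^\circ$. Then $\LL$ is crystalline (resp.\ semistable) away from $S$ if and only if $\LL_x$ is crystalline (resp.\ semistable) and $V=D_{\dR,\log}(\LL)$ is convergent.
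\end{theorem}

\begin{proof}
The conditions are necessary by Theorem \ref{thm:st} and Proposition \ref{prop:DR}. Suppose that they hold. By Theorem \ref{thm:st}(1), (2) and Lemma \ref{lem:cover}, there is a cover $\cZ'\to\cZ\subset\cU_X$ on which $\LL$ becomes semistable, with $\cZ'$ smooth over $\cO_{K'}$ and $K'/K$ Galois.

First consider the cover $g\colon\cZ'\to\cZ_{\cO_{K'}}$, whose group acts $\cO_{K'}$-linearly. An element $\gamma$ of its subgroup $I$ preserves each residue polydisc $B'$ of $\cZ'$ and fixes its field of constants. By Theorem \ref{thm:st}(4), the corresponding fiber of $\tau(\gamma)$ is, after extension of scalars to $K'$, the natural action of $\gamma$ on the horizontal sections of $g^*V$ over $B'$. Now $g$ maps $B'$ into a residue polydisc of $\cZ_{\cO_{K'}}$, where $V$ has a horizontal basis. The pullback of this basis is fixed by $\gamma$. Hence $\tau(\gamma)=1$. By Lemma \ref{lem:descent} and Theorem \ref{thm:st}(2), $\LL$ is semistable on all of $\cU_X\otimes\cO_{K'}$.

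Next consider the cover $\cU_X\otimes\cO_{K'}\to\cU_X$. Here $I$ is the inertia group of $K'/K$, and the fiber of $\tau$ at $\bar x$ is its action on $D_{\mathrm{st},K'}(\LL_x)$. This action is trivial because $\LL_x$ is semistable. So $\tau$ is trivial, and $\LL$ is semistable on $\cU_X$. If $\LL_x$ is crystalline, then $\mathsf N$ vanishes at $\bar x$ and hence everywhere; this last step is \cite[Theorem 1.1]{DY25}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:proj}]
Both properties are preserved by pullback. Suppose that $f^*\LL$ is crystalline (resp.\ semistable) away from $T$. We may assume that there is a point $y\in Y^\circ(\cO_K)$. Then $\LL_{f(y)}$ is crystalline (resp.\ semistable), so $\LL$ is de Rham. Let $V=D_{\dR,\log}(\LL)$. On $\cU_{Y,K}$, the connection $f^*V$ is the realization of $\cE(f^*\LL)$, so it is convergent. By Theorem \ref{thm:conv}, $V$ is convergent, and Theorem \ref{thm:crit} gives Theorem \ref{thm:main}. Theorem \ref{thm:proj} follows by Lemma \ref{lem:ample}; note that $D$ has geometrically connected fibers since it is ample and $d\geq2$.
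\end{proof}

\section{Proof of Theorem \ref{thm:log} -- Extension across the boundary}\label{sec:log}

In this section $p>2$ and $\cO_K=W(k)$. A torsion-free logarithmic Fontaine--Faltings module on a pair $(X,S)$ consists of the following data \cite{LYZ25}.
\begin{itemize}
\item A vector bundle $M$ on $X$ with a logarithmic connection and a Griffiths transverse filtration by subbundles, with $\Fil^0M=M$ and $\Fil^{p-1}M=0$. We put $\widetilde M=\sum_ip^{-i}\Fil^iM\subset M[1/p]$.
\item For each local logarithmic Frobenius lift $\Phi$ on the $p$-adic completion of $X$, a horizontal isomorphism $\varphi\colon\Phi^*\widetilde M\to M$.
\end{itemize}
For two lifts $\Phi,\Psi$, the maps $\varphi$ must correspond under the Taylor isomorphism
\begin{equation}\label{eq:taylor}
\Phi^*v\longmapsto\sum_m\delta^m\,\Psi^*(\partial^{[m]}v).
\end{equation}
Here $\delta_i=\Phi(t_i)/\Psi(t_i)-1$ for $i\leq r$ and $\delta_i=\Phi(t_i)-\Psi(t_i)$ for $i>r$. Each $\delta_i$ is divisible by $p$.

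The contravariant functor $\DD^{\log}$ takes values in local systems on $X_K^\circ$. It is fully faithful, and over $\cU_{X,K}$ it is Faltings' functor $\DD$ \cite{LYZ25}. We use two facts about $\DD$ on smooth formal $W(k)$-schemes. First, $\DD(M)$ is crystalline and the period map $M[1/p]\to D_{\dR}(\DD(M)^\vee)$ is an isomorphism of filtered connections, compatibly with pullback (\cite{Fal89,TT19}; see \cite[Remark 4.2]{KYZ}). Second, every crystalline $\LL$ for which the filtration of $D_{\dR}(\LL^\vee)$ jumps only in $[0,p-2]$ is of the form $\DD(M)$. This is due to W\"urthen and to Hokaj; see \cite[Theorem 3]{Hok24}, which is stated for small affines and globalizes by full faithfulness.

\begin{proposition}\label{prop:compat}
Let $M$ be a torsion-free logarithmic Fontaine--Faltings module on a pair $(X,S)$, and let $\LL=\DD^{\log}(M)$. The period map over $\cU_{X,K}$ extends to an isomorphism of filtered logarithmic connections $M[1/p]\cong D_{\dR,\log}(\LL^\vee)$ on $X_K$. Their residues are nilpotent.
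\end{proposition}

\begin{proof}
We recall the local definition of $\LL$. Let $\mathrm{Spf}\,R$ be an affine chart with $t_{r+1},\dots,t_d$ invertible, let $\Phi(t_i)=t_i^p$, and put $\theta_i=\nabla(t_i\partial_i)$. Let $\overline R$ be the normalization of $R$ in the universal cover of $R[1/pt_1\cdots t_r]$, and $B^+$ its crystalline period ring. There is a map $\kappa\colon R\to B^+$ with $\kappa(t_i)=[t_i^\flat]$. The Galois group acts semilinearly on $M\otimes_\kappa B^+$ by the logarithmic Taylor formula
\[\gamma(v\otimes1)=\sum_m\theta^mv\otimes\frac{\beta^m}{m!},\qquad\beta_i=\log\frac{\gamma[t_i^\flat]}{[t_i^\flat]}.\]
The stalk of $\LL$ consists of the linear maps $M\otimes_\kappa B^+\to B^+$ compatible with filtrations and Frobenius.

On the cover defined by $\overline R$, the sheaf $\cO\mathbb B^+_{\dR,\log}$ has sections $\mathcal B=B^+_{\dR}(\overline R)[[y_1,\dots,y_d]]$, where $y_i=\log(t_i/[t_i^\flat])$ \cite[Section 2.3]{DLLZ}. Using $B^+\to B_{\dR}^+(\overline R)$, define
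\[\iota\colon M\to M\otimes_\kappa\mathcal B,\qquad\iota(v)=\sum_m\theta^mv\otimes\frac{y^m}{m!}.\]
This map is horizontal, and it is linear for the structure map $R\to\mathcal B$. It respects filtrations by Griffiths transversality. Its image is Galois invariant, because $\gamma(y_i)=y_i-\beta_i$. Pairing with $\LL$, we obtain a horizontal map $M[1/p]\to D_{\dR,\log}(\LL^\vee)$ over the chart. Over $\cU_{X,K}$ it is the usual period map. The local maps therefore glue, and by GAGA they give a map on $X_K$.

This map is horizontal and bijective over $\cU_{X,K}$, so it is bijective on $X_K^\circ$. Because of $\varphi$, the set of absolute values of the eigenvalues of the residues of $M$ is stable under multiplication by $|p|$. So these residues are nilpotent. Both bundles are then the unique logarithmic extension with exponents in $[0,1)$, and the map is bijective on $X_K$. The two filtrations are by subbundles and agree over $\cU_{X,K}$, hence everywhere.
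\end{proof}

Call a basis of a filtered module \emph{adapted} if each step of the filtration is spanned by part of it.

\begin{lemma}\label{lem:formal}
Let $(R,\mathfrak m)$ be a complete regular local ring and $u\in\mathfrak m-\mathfrak m^2$. Let $U\subset\mathrm{Spec}\,R$ be an open subset containing all points of codimension $\leq1$ of $\mathrm{Spec}\,R/u$, and put $U_n=U\cap\mathrm{Spec}\,R/u^n$. Let $M$ be a finite reflexive $R$-module with a finite filtration by reflexive submodules, such that $\gr M$ is locally free on $U$. If the $M|_{U_n}$ have a compatible system of adapted bases, then $M$ has an adapted basis.
\end{lemma}

\begin{proof}
Since $R/u^n$ is Cohen--Macaulay, $\Gamma(U_n,\cO)=R/u^n$. Let $G$ be a finite reflexive module which is locally free on $U$. Dualizing a presentation of $G^\vee$ gives an exact sequence $0\to G\to R^a\to R^b$ which stays exact on each $U_n$. Hence $G=\varprojlim\Gamma(U_n,G)$, and likewise for $G^\vee$. A compatible system of bases of the $G|_{U_n}$, with the dual bases, thus gives maps $R^s\to G\to R^s$ composing to the identity, where $s=\mathrm{rank}\,G$. So it gives a basis of $G$. Apply this to each $\Fil^iM$.
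\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:log}]
By Theorem \ref{thm:main} and Lemma \ref{lem:ample}, $\LL$ is crystalline away from $S$. Its weights are constant, so they are those of $M_D$. Hence $\LL|_{\cU_{X,K}}=\DD(M^\circ)$ for a Fontaine--Faltings module $M^\circ$ on $\cU_X$, which agrees with $M_D$ on $\cU_D$ by full faithfulness. This settles the case $S=\emptyset$.

In general, let $V=D_{\dR,\log}(\LL^\vee)$. It is convergent, and it restricts to $M^\circ[1/p]$ on $\cU_{X,K}$. By transversality the exponents of $V|_{D_K}$ lie in $[0,1)$, so Proposition \ref{prop:compat} gives $V|_{D_K}=M_D[1/p]$. As $D_K$ meets every component of $S_K$, the residues of $V$ are nilpotent.

\medskip\emph{Step 1. The Frobenius structure.} Since $V$ is convergent, the series \eqref{eq:taylor} converges for sections of $V$. So the local pullbacks $\Phi^*V$ glue to a logarithmic connection $F^*V$ on $X_K$, which is algebraic by GAGA. The Frobenius of $M_D$ is a horizontal section of $\mathcal H=\sHom(F^*V,V)$ over $D_K$. In characteristic zero, such a section extends uniquely to a horizontal section on the formal completion of $X_K$ along $D_K$. It then extends to $X_K$, because $H^i(X_K,\mathcal H(-nD))=0$ for $i\leq1$ and $n\gg0$. The same applies to its inverse. We obtain a horizontal isomorphism $\varphi\colon F^*V\to V$. On the connected space $\cU_{X,K}$ it equals the Frobenius of $M^\circ$, since both are horizontal and they agree along $D$.

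\medskip\emph{Step 2. The lattice.} Let $M\subset V$ be the reflexive lattice which agrees with $M^\circ$ at $\eta$, and hence on $\cU_X$. Put $\Fil^iM=M\cap\Fil^iV$. These sheaves are reflexive. The connection preserves $M$ and is Griffiths transverse, as one checks at $\eta$. Let $Z\subset S_k$ be the closed set where $\gr M$ is not locally free. Outside $Z$, the sheaves $\Phi^*\widetilde M$ and $M$ are vector bundles, and $\varphi$ identifies them outside $S_k$, which has codimension $2$. Therefore
\begin{equation}\label{eq:sd}
\varphi\colon\Phi^*\widetilde M\xrightarrow{\ \sim\ }M\quad\text{outside }Z.
\end{equation}
We now show that $Z$ is empty.

\medskip\emph{Step 3. $Z$ is finite.} Let $z$ be a closed point of $D_k\cap S_k$ and $R=\widehat\cO_{X,z}$. Choose coordinates in which $D$ has equation $u=t_d$, and take $\Phi(t_i)=t_i^p$. Let $U$ be the complement of $S_k$ in $\mathrm{Spec}\,R$. In the notation of Lemma \ref{lem:formal}, $M|_{U_1}=M_D|_{U_1}$ has an adapted basis.

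Suppose that $M|_{U_n}$ has an adapted basis. Then $\widetilde M|_{U_n}$ is free. Since $\Phi^{-1}(U_n)=U_{pn}$, \eqref{eq:sd} shows that $M|_{U_{pn}}$ is free. As $\Gamma(U_{pn},\cO)=R/u^{pn}$ surjects onto $\Gamma(U_n,\cO)=R/u^n$, our basis lifts to a basis of $M|_{U_{pn}}$. In this basis the filtration is a map from $U_{pn}$ to a flag scheme, and on $U_n$ it is the standard flag. So it lands in the big cell, and it is the translate of the standard flag by a unipotent matrix over $R/u^{pn}$ congruent to $1$ modulo $u^n$. Multiplying by this matrix makes the lifted basis adapted.

By Lemma \ref{lem:formal}, $z\notin Z$. Thus $Z$ is disjoint from the ample divisor $D$, so it is finite.

For the next two steps, let $\overline M$ be the restriction of $M$ to $X_k-Z$ and put $E^i=\gr^i\overline M$. There we have $\widetilde M/p=E:=\bigoplus_iE^i$. So each local lift $\Phi$ gives an isomorphism $F^*E\cong\overline M$ of $\cO$-modules.

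\medskip\emph{Step 4. $Z$ is empty if $d\geq3$.} Let $z\in Z$, let $U$ be the punctured spectrum of $R=\widehat\cO_{X,z}$, and take $u=p$. For $1\leq j\leq d-2$, the $j$-th cohomology of a vector bundle on $U_1$ has finite length \cite[VIII]{SGA2}, which we denote by $h^j$. The Frobenius of $R/p$ is flat and multiplies lengths by $p^d$. Therefore
\[p^d\,h^j(E)=h^j(\overline M)\leq h^j(E),\]
and $h^j(E)=0$. So each module $\Gamma(U_1,E^i)$ has depth $d$, and is free. Since $H^1(U_1,\cO)=0$, the bundle $\overline M|_{U_1}$ has an adapted basis, and this lifts successively to every $U_n$. Lemma \ref{lem:formal} now contradicts $z\in Z$.

\medskip\emph{Step 5. $Z$ is empty if $d=2$.} Let $j$ be the inclusion of $X_k-Z$ in $X_k$. The sheaves $H=j_*\overline M$ and $j_*E^i$ are reflexive on a smooth surface, hence locally free.

Let $C_i\subset\overline M$ be the image of $M\cap p^{-i}\varphi(\Phi^*M)$; this is the conjugate filtration. Under $F^*E\cong\overline M$ it corresponds to $\bigoplus_{l\leq i}F^*E^l$. The isomorphism \eqref{eq:taylor} maps $\Phi^*M$ onto $\Psi^*M$ and is the identity modulo $p$. So neither $C_i$ nor the isomorphism $p^{-i}\varphi\colon F^*E^i\to C_i/C_{i-1}$ depends on $\Phi$. The splitting given by one lift $\Phi$ exists on a punctured neighborhood of any given point of $Z$. Hence $j_*C_\bullet$ is a filtration of $H$ with graded pieces $F^*j_*E^i$. Taking degrees of second Chern characters,
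\[\mathrm{ch}_2(H)=p^2\,\mathrm{ch}_2(j_*E).\]

Let $a$ be the colength of $M/p$ in $H$. Filter $H$ by the $j_*\Fil^i\overline M$, and let $b$ be the colength of $\gr H$ in $j_*E$. Since $M$ is flat over $W(k)$, we have $\mathrm{ch}_2(M/p)=\mathrm{ch}_2(V)$. This is zero because $V$ has nilpotent residues \cite[Appendix B]{EV86}. Thus $\mathrm{ch}_2(H)=a$ and $\mathrm{ch}_2(j_*E)=a+b$. We get $a=p^2(a+b)$, so $a=b=0$.

Hence $M$ is locally free and each $\Fil^iH$ is a subbundle of $H=M/p$. Let $s$ be its rank. The line bundle $(\bigwedge^s\Fil^iM)^{\vee\vee}$ maps to $\bigwedge^sM$. Modulo $p$, this map agrees with $\bigwedge^s\Fil^iH\to\bigwedge^sH$ outside $Z$, hence everywhere. So it vanishes nowhere, and by the Pl\"ucker embedding $\Fil^iM$ is a subbundle. Thus $Z=\emptyset$.

\medskip\emph{Step 6. Conclusion.} By \eqref{eq:sd}, $M$ is a logarithmic Fontaine--Faltings module. It restricts to $M_D$, since the two agree on $D_K$ and on $\cU_D$. Let $\LL'=\DD^{\log}(M)$. We have an isomorphism $\alpha\colon\LL\to\LL'$ over $\cU_{X,K}$. By Proposition \ref{prop:compat}, its de Rham realization extends to a horizontal algebraic isomorphism over $X_K^\circ$. Apply \eqref{eq:H0} to $\mathbb H=\sHom(\LL,\LL')$. It shows that a stalk of $\alpha$ lies in $H^0(X^\circ_{\overline K},\mathbb H)\otimes B_{\dR}$, so it is fixed by the geometric fundamental group. Thus $\alpha$ extends to $X_{\overline K}^\circ$. The extension is unique, so it descends to $X_K^\circ$.
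\end{proof}

\section{Proof of Theorem \ref{thm:sharp} -- The role of ramification}\label{sec:sharp}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(1)]
We adapt Serre's example on the non-exactness of N\'eron models \cite[Section 7.5]{BLR90}. Since $e\geq p-1$, the Tate--Oort classification \cite{TO70} gives a group scheme
\[G=\mathrm{Spec}\,\cO_K[x]/(x^p-\pi^{p-1}x)\]
of order $p$. Its special fiber is connected. The point $x=\pi$ defines a homomorphism $\ZZ/p\to G$ which is an isomorphism over $K$. By Raynaud's theorem \cite[Th\'eor\`eme 3.1.1]{BBM82}, there are closed embeddings $G\subset A'$ and $\ZZ/p\subset A''$ into projective abelian schemes. The diagonal map $\ZZ/p\to A'\times A''$ is then a closed embedding. Put
\[A=A'/G,\qquad B=(A'\times A'')/(\ZZ/p),\]
and let $f\colon B\to A$ be induced by the first projection. It is surjective, and $\ker f_K\cong A''_K$ is geometrically connected. So $f_K$ is surjective on fundamental groups.

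Let $h\colon A'_K\to A_K$ be the quotient map and $\LL=h_*\ZZ_p$. The pullback of $h$ to $B_K$ extends to the finite \'etale cover $A'\times A''\to B$. So all stalks of $f^*\LL$ are unramified, and $f^*\LL$ is crystalline.

On the other hand, $D_{\dR}(\LL)=h_*\cO$. Since $G_k$ is connected, the preimage under $h$ of the residue polydisc at the origin of $A$ is the residue polydisc at the origin of $A'$. So the horizontal sections of the rank $p$ bundle $h_*\cO$ over the former span only a line. Hence $D_{\dR}(\LL)$ is not convergent. By Theorem \ref{thm:crit}, $\LL$ is not semistable over any finite extension of $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(2)]
Suppose that $f^*\LL$ is semistable away from $T$. Take a closed point of the generic fiber of $Y_k^\circ\to X_k$. Its closure is generically smooth over $k$. Lifting local equations, we get a locally closed subscheme of $Y^\circ$, smooth over $\cO_K$, whose special fiber is dominant and generically finite over $X_k$. This gives a finite extension $L_1$ of the completion $L$ of $K(X)$, with uniformizer $\pi$, over which $\LL$ is semistable.

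Let $\cZ'\to\cZ$ and $L'$ be as in Lemma \ref{lem:cover}, and put $G_1=\Gal(L'/L_1)$. After shrinking $\cZ$, the quotient $\cZ'/G_1$ is smooth over $\cO_K$. By Theorem \ref{thm:st}(2), $\LL$ is semistable on it. By Lemma \ref{lem:descent}, the kernel $J\subset I$ of $\tau$ contains $G_1\cap I$. The fixed field of $G_1\cap I$ is unramified over $L_1$. Therefore $\pi$ is a uniformizer of the valuation ring $R$ of $(L')^J$.

The group $I/J$ acts faithfully and $\cO_K$-linearly on $R$, and trivially on $R/\pi$. We apply Minkowski's argument. Suppose that $\gamma\in I/J$ has prime order $\ell$. Write $\gamma=1+\pi^a\delta$ with $a\geq1$ and $\delta\in\mathrm{End}_{\cO_K}(R)$ not divisible by $\pi$. Then
\[0=\ell\pi^a\delta+\binom{\ell}{2}\pi^{2a}\delta^2+\dots+\pi^{\ell a}\delta^\ell.\]
Since $e<p-1$, we have $v_\pi(\ell)<(\ell-1)a$. So every term after the first is divisible by $\ell\pi^{a+1}$, a contradiction. Hence $\tau$ is trivial, and $\LL$ is semistable away from $S$ by Lemma \ref{lem:descent} and Theorem \ref{thm:st}(2). If $f^*\LL$ is crystalline away from $T$, then $\mathsf N$ vanishes at one point, hence everywhere.
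\end{proof}

\section{Applications}\label{sec:app}

\begin{proof}[Proof of Corollary \ref{cor:app}]
For $d\geq3$, the map $\pi_1(D_K)\to\pi_1(X_K)$ is an isomorphism \cite{SGA2}. So restriction is an equivalence on all local systems. Part (1) follows from Theorems \ref{thm:proj} and \ref{thm:log} and the full faithfulness of $\DD$.

For (2), the torsion-free quotient of $R^ig_{K*}\ZZ_p$ is crystalline, and its filtered $F$-isocrystal is the relative crystalline cohomology of $g$ \cite{Fal89,GR24}. By (1) it extends to a crystalline local system $\LL$ on $X_K$. Then $\cE(\LL)$, with the filtration of $D_{\dR}(\LL)$, is the required extension.
\end{proof}

\begin{thebibliography}{BBM82}

\bibitem[BBM82]{BBM82} P. Berthelot, L. Breen and W. Messing, \emph{Th\'eorie de Dieudonn\'e cristalline II}, Lecture Notes in Math. 930, Springer, 1982.

\bibitem[BLR90]{BLR90} S. Bosch, W. L\"utkebohmert and M. Raynaud, \emph{N\'eron models}, Springer, 1990.

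\bibitem[DLLZ]{DLLZ} H. Diao, K.-W. Lan, R. Liu and X. Zhu, \emph{Logarithmic Riemann--Hilbert correspondences for rigid varieties}, J. Amer. Math. Soc. 36 (2023).

\bibitem[DMY26]{DMY26} H. Diao, Y. S. Moon and Z. Yao, \emph{A $p$-adic monodromy theorem for curves}, arXiv:2609.11106.

\bibitem[DY25]{DY25} H. Diao and Z. Yao, \emph{Monodromy and rigidity of crystalline local systems}, arXiv:2509.19813.

\bibitem[Du26]{Du26} H. Du, \emph{$p$-adic Hodge theory of de Rham local systems, II: semistable reduction theorem and monodromy}, arXiv:2612.02411.

\bibitem[DLMS]{DLMS} H. Du, T. Liu, Y. S. Moon and K. Shimizu, \emph{Log prismatic $F$-crystals and purity}, arXiv:2404.19603.

\bibitem[DR80]{DR80} B. Dwork and P. Robba, \emph{Effective $p$-adic bounds for solutions of homogeneous linear differential equations}, Trans. Amer. Math. Soc. 259 (1980).

\bibitem[Epp73]{Epp73} H. Epp, \emph{Eliminating wild ramification}, Invent. Math. 19 (1973).

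\bibitem[EV86]{EV86} H. Esnault and E. Viehweg, \emph{Logarithmic de Rham complexes and vanishing theorems}, Invent. Math. 86 (1986).

\bibitem[Fal89]{Fal89} G. Faltings, \emph{Crystalline cohomology and $p$-adic Galois-representations}, in: Algebraic analysis, geometry, and number theory, Johns Hopkins Univ. Press, 1989.

\bibitem[GR24]{GR24} H. Guo and E. Reinecke, \emph{A prismatic approach to crystalline local systems}, Invent. Math. 236 (2024).

\bibitem[GY24]{GY24} H. Guo and Z. Yang, \emph{Pointwise criteria of $p$-adic local systems}, arXiv:2409.19742.

\bibitem[Har66]{Har66} R. Hartshorne, \emph{Ample vector bundles}, Publ. Math. IH\'ES 29 (1966).

\bibitem[Har70]{Har70} R. Hartshorne, \emph{Ample subvarieties of algebraic varieties}, Lecture Notes in Math. 156, Springer, 1970.

\bibitem[Hok24]{Hok24} C. Hokaj, \emph{Fontaine--Laffaille theory over power series rings}, arXiv:2407.21327.

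\bibitem[KYZ]{KYZ} R. Krishnamoorthy, J. Yang and K. Zuo, \emph{A Lefschetz theorem for crystalline representations}, arXiv:2003.08906.

\bibitem[LYZ25]{LYZ25} Z. Liu, J. Yang and K. Zuo, \emph{Logarithmic crystalline representations}, arXiv:2504.14246.

\bibitem[LZ17]{LZ17} R. Liu and X. Zhu, \emph{Rigidity and a Riemann--Hilbert correspondence for $p$-adic local systems}, Invent. Math. 207 (2017).

\bibitem[Mor14]{Mor14} K. Morita, \emph{Crystalline and semi-stable representations in the imperfect residue field case}, Asian J. Math. 18 (2014).

\bibitem[Ohk13]{Ohk13} S. Ohkubo, \emph{The $p$-adic monodromy theorem in the imperfect residue field case}, Algebra Number Theory 7 (2013).

\bibitem[SGA2]{SGA2} A. Grothendieck, \emph{Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux}, North-Holland, 1968.

\bibitem[Shi22]{Shi22} K. Shimizu, \emph{A $p$-adic monodromy theorem for de Rham local systems}, Compos. Math. 158 (2022).

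\bibitem[Sim92]{Sim92} C. Simpson, \emph{Higgs bundles and local systems}, Publ. Math. IH\'ES 75 (1992).

\bibitem[TO70]{TO70} J. Tate and F. Oort, \emph{Group schemes of prime order}, Ann. Sci. \'Ecole Norm. Sup. 3 (1970).

\bibitem[TT19]{TT19} F. Tan and J. Tong, \emph{Crystalline comparison isomorphisms in $p$-adic Hodge theory: the absolutely unramified case}, Algebra Number Theory 13 (2019).

\end{thebibliography}
\end{document}
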